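\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbf D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathscr L}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\su}{\mathfrak{su}}
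\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Which Lie algebras give Markov processes:\\ a classification, with new dualities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The algebraic approach to duality builds Markov generators from Casimir elements. We determine everything that this construction yields, for every Lie algebra, every irreducible unitary representation and every one-site probability space. The result is always an independent product of five processes: random walkers, the Gaussian Ginzburg--Landau process, multi-species exclusion, inclusion, and the Brownian energy process on a symmetric cone.

Next, we consider arbitrary Markov dynamics with a product invariant measure. The simple factors of a semisimple symmetry algebra acting irreducibly are exactly $\su(d+1)$, $\su(d,1)$ and the algebras of tube domains. On a finite state space only type $A$ occurs, with no assumption on invariant measures. We give factorized dualities for all the models in the classification.
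\end{abstract}

\section{Introduction}

Much of what is known exactly about conservative particle systems and neutral population models rests on duality. Since the work of Sch\"utz and Sandow \cite{SS} and of Giardin\`a, Kurchan, Redig and Vafayi \cite{GKR,GKRV}, these dualities have been explained by Lie algebras. The generator acting on a pair of sites is written as the coproduct of a Casimir element. It then commutes with the whole algebra, and each symmetry or change of representation produces a duality function. Carinci, Giardin\`a, Giberti and Redig \cite{CGGR} brought this method to population genetics, where two representations of $\su(1,1)$ give the Wright--Fisher diffusion and the Moran model. They also stated its two goals: to explain why only some processes have good duals, and to construct new processes that do.

The obstacle to both goals is positivity. A Casimir operator can be written down in any representation of any semisimple algebra, but it need not be a Markov generator \cite{SSV}. The construction succeeds for the Heisenberg algebra, $\su(2)$ and $\su(1,1)$ \cite{GKRV,Gr}, and for symmetric powers of $\su(d+1)$ \cite{Zh}. For $\mathfrak{so}(2n)$ and its quantum deformation, processes were obtained only after altering the operator or discarding states \cite{KLLPZ}. The multi-species harmonic process \cite{CFG} has a non-compact symmetry of higher rank, but its generator is not a Casimir operator. In the converse direction, Redig and Sau \cite{RS} identified the self-dual members of a class of one-species particle systems. To our knowledge, the algebras and representations that can occur have not been determined.

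This paper determines them, in three settings.

First, suppose that a Casimir operator is a Markov generator (Theorem \ref{main}). The Lie algebra, the unitary representation and the state space are arbitrary. We show that the conserved quantities evolve as an independent product of five explicit processes. If the representation is irreducible, this describes the whole process. Four of the five are classical. The fifth is a Brownian energy process on a symmetric cone, with symmetry $\mathfrak{sp}(2\rho,\R)$, $\su(\rho,\rho)$, $\mathfrak{so}^*(4\rho)$, $\mathfrak{so}(m,2)$ or $\fe_{7(-25)}$. It follows that $\su(1,1)$ is the only simple algebra that gives two different processes, and these are the pair studied in \cite{CGGR}.

Second, we drop the Casimir form and reversibility. We classify the semisimple algebras that are the symmetry algebra of some Markov dynamics with a product invariant measure, together with these measures (Theorem \ref{semisimple}). One further family appears, namely $\su(d,1)$.

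Third, on a finite state space we drop unitarity and the invariant measure as well. Every irreducible Lie symmetry of a finite chain extends to that of a product of multi-species exclusion processes (Theorem \ref{finite}). In particular, no orthogonal, symplectic or exceptional algebra outside type $A$ is the full symmetry of such a chain.

The reason for this rigidity is simple. A symmetry applied to the constant function gives a conserved quantity. For a Markov process, multiplication by a conserved quantity is again a symmetry. Hence the algebra is the sum of an abelian subalgebra and the stabilizer of the constants, and few algebras split in this way.

Several ingredients have a history. The one-site laws that we find are the simple and the homogeneous quadratic exponential families of Casalis \cite{Ca1,Ca2}. Lie algebras of creation and annihilation operators of a random vector were studied by Stan \cite{St}. The abelian subalgebras of $\su(d,1)$ appear in the theory of Toeplitz operators \cite{QV}. We borrow arguments from the study of commutative group actions on flag varieties \cite{HT,Ar,FH} and of coherent state representations \cite{Ne}. For real and complex matrices, the fifth process is a form of the matrix Jacobi and Dirichlet processes \cite{Do,Li}. Our contribution is the proof that the Markov property forces these structures. We assume no highest weight, no polynomial structure and no particular form of the rates. We do not treat quantum groups, nor non-unitary representations on infinite state spaces, such as the one behind the duality with Kingman's coalescent.

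Section \ref{setting} fixes the setting. In Section \ref{ladder} we extract raising and lowering operators from a Casimir generator, and in Section \ref{laws} we classify the resulting algebras. Section \ref{casimir} treats Casimir generators and Section \ref{general} general dynamics. Section \ref{dualities} gives the dualities and some examples.

\section{Abstract setting}\label{setting}

\subsection{Functions and operators}

The state space of one site is a standard probability space $(\Omega,\mu)$. Let $H=L^2(\Omega,\mu)$, with a complex inner product linear in the first argument. We write $M_f$ for multiplication by $f$.

\begin{definition}
A \emph{realization} is a strongly continuous unitary representation $\pi$ of a connected Lie group $G$ on $H$ such that the constant function $1$ belongs to the space $H^\infty$ of smooth vectors.
\end{definition}

After adjoining the scalars to $G$ and dividing by the kernel, its Lie algebra $\g$ consists of skew-symmetric operators on $H^\infty$ and contains $iI$. Each of them is essentially skew-adjoint. Put $\g_\C=\g+i\g$ and write $X^*$ for the formal adjoint. With $U(\cdot)$ the enveloping algebra, set
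\[
W=\g_\C1,\qquad W_0=W\cap1^\perp,\qquad \D=U(\g_\C)1,\qquad \p=\{X\in\g_\C:X1\in\C1\}.
\]
On $n$ sites, $\Delta X$ denotes the sum of the copies of $X$ acting on each site.

\begin{lemma}\label{dense}
If $\p+\p^*=\g_\C$, then the closure of $\D$ is $G$-invariant.
\end{lemma}
\begin{proof}
For $\psi\in H$, the function $F(g)=\la\pi(g)1,\psi\ra$ satisfies $XF=\la X1,1\ra F$ for the left-invariant vector fields $X\in\p$. These fields and their conjugates span the complexified tangent space. The system is therefore elliptic, and $F$ is analytic. If $\psi\perp\D$, all derivatives of $F$ vanish at the identity, so $F=0$. Thus the closure of $\D$ is the closed span of $\pi(G)1$.
\end{proof}

\subsection{Symmetries and conservation laws}

Let $n\ge2$. A \emph{Markov semigroup} is a strongly continuous contraction semigroup $(S_t)$ on $L^2(\mu^{\otimes n})$ that preserves positivity and fixes $1$. In particular, $\mu^{\otimes n}$ is invariant. We use two standard facts. The functions fixed by $(S_t)$ form the space $L^2(\mathcal I)$ for a $\sigma$-algebra $\mathcal I$. Multiplication by a bounded $\mathcal I$-measurable function commutes with $S_t$.

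\begin{definition}
The semigroup is \emph{$G$-invariant} if it commutes with all $\pi(g)^{\otimes n}$. A \emph{conservation law} is a measurable $f:\Omega\to\C$ such that $f(x_1)+\dots+f(x_n)$ is $\mathcal I$-measurable.
\end{definition}

\begin{lemma}\label{poly}
If $(S_t)$ is $G$-invariant, every element of $W$ is a conservation law. If there are no other conservation laws, then $\D$ is the algebra of polynomials in the elements of $W$.
\end{lemma}
\begin{proof}
Take $X_1,\dots,X_k\in\g_\C$ and commuting variables $t_j$ with $t_j^2=0$. Put $\Phi=(I+t_1X_1)\cdots(I+t_kX_k)1$. The coefficients of
\[
\Phi(x_1)\cdots\Phi(x_n)=(I+t_1\Delta X_1)\cdots(I+t_k\Delta X_k)1
\]
are fixed by $S_t$. Hence the coefficients of $\log\Phi$ are conservation laws. The case $k=1$ is the first claim. If these coefficients all lie in $W$, the identity $\Phi=\exp\log\Phi$ shows that $X_1\cdots X_k1$ equals $\prod_j(X_j1)$ plus a polynomial of degree less than $k$. The second claim follows by induction on $k$.
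\end{proof}

\subsection{Casimir operators}

\begin{definition}
Let $(X_a)$ be a basis of $\g$. A \emph{Casimir operator} is an operator
\[
L=\sum_{a,b}c_{ab}\,X_a\otimes X_b\qquad\text{on }H^\infty\otimes H^\infty,
\]
with $(c_{ab})$ real and symmetric, that commutes with $\Delta X$ for all $X\in\g$. It is a \emph{Casimir generator} if its closure generates a Markov semigroup on $\Omega^2$. Such a generator is \emph{non-degenerate} if no non-constant function of a single site is $\mathcal I$-measurable.
\end{definition}

The usual example is $\Delta(C)-C\otimes I-I\otimes C$ for a quadratic Casimir element $C$. Additive constants are allowed because $iI\in\g$. The semigroup of a Casimir generator is self-adjoint and $G$-invariant. Non-degeneracy only says that nothing is frozen at a site, and it is automatic in the usual situation.

\begin{lemma}\label{nondeg}
Let $L$ be a Casimir generator. If $\pi$ is irreducible and $\g$ is spanned by $iI$ and the operators $X^b=\sum_ac_{ab}X_a$, then $L$ is non-degenerate.
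\end{lemma}
\begin{proof}
Let $1_A\otimes1$ be $\mathcal I$-measurable. It commutes with the closure of $L$, so
\[
\la L(\psi\otimes\chi),1_A\psi'\otimes\chi'\ra=\la1_A\psi\otimes\chi,L(\psi'\otimes\chi')\ra
\]
for smooth vectors $\psi,\psi',\chi,\chi'$. The forms $\la X_b\chi,\chi'\ra$ are linearly independent. Hence $\la X^b\psi,1_A\psi'\ra=-\la1_A\psi,X^b\psi'\ra$, and $1_A$ commutes with the group generated by each $X^b$. By irreducibility, $1_A$ is constant.
\end{proof}

\section{Raising and lowering operators}\label{ladder}

\subsection{The number operator}

Let $L$ be a Casimir operator with $L(1\otimes1)=0$. For $w\in H$ define $Y_w=\sum c_{ab}\la X_b1,w\ra X_a\in\g_\C$, so that
\[
\la Y_w\psi,\chi\ra=\la L(\psi\otimes1),\chi\otimes w\ra .
\]
The operator $\cN=-Y_1$ is symmetric, hence belongs to $i\g$, and $\cN1=0$. We use the same letter for its closure. Call $L$ \emph{admissible} if $\cN\ge0$ and $\ker\cN=\C1$.

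A non-degenerate Casimir generator is admissible. Indeed, $\la\cN\psi,\psi\ra$ is the Dirichlet form of $\psi\otimes1$. This form is non-negative and closed, so $\cN\psi=0$ implies that $\psi\otimes1$ is fixed by the semigroup.

\begin{lemma}\label{grading}
Let $L$ be admissible. Then $\ad\cN$ is diagonalizable on $\g_\C$ with real eigenvalues. Let $\g_-,\g_0,\g_+$ be its negative, zero and positive spectral subspaces.
\begin{enumerate}
\item We have $\g_0=\p\cap\p^*$, $\g_+^*=\g_-$ and $\g_-1=0$. For each $w\in W_0$ there is a unique $Z_w\in\g_+$ with $Z_w1=w$, and every element of $\g_+$ has this form.
\item If $(u_l)$ is an orthonormal basis of $W_0$, then
\begin{equation}\label{Lformula}
L(\psi\otimes1)=-\cN\psi\otimes1+\sum_lZ_{\cN u_l}^*\psi\otimes u_l .
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
If $X1=X^*1=0$, the identity $\la[\Delta X,L](\psi\otimes1),\chi\otimes1\ra=0$ says that $[X,\cN]=0$. So $\ad\cN$ vanishes on $\p\cap\p^*$. Since $\cN X1=[\cN,X]1$, the operator $\cN$ preserves $W_0$, and it is positive definite there.

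The map $X\mapsto(X1,X^*1)$, taken modulo constants, embeds $\g_\C/(\p\cap\p^*)$ in $W_0\oplus\overline{W_0}$. It carries $\ad\cN$ to $\cN\oplus(-\cN)$. This gives diagonalizability and identifies $\g_0$. Positivity of $\cN$ gives $\g_-1=0$, and the rest of item 1 follows.

Let $w\in W_0$ with $\cN w=\beta w$. Since $L$ commutes with $\Delta\cN$, we have $[\cN,Y_w]=-\beta Y_w$. So $Y_w^*\in\g_+$. For $v\in W$,
\begin{equation}\label{flip}
L(v\otimes1)=-L(1\otimes v).
\end{equation}
As $L$ commutes with the exchange of the sites, $\la Y_wv,1\ra=-\la L(v\otimes1),w\otimes1\ra=\la v,\cN w\ra$. Thus $Y_w^*=Z_{\cN w}$. Expanding the second factor of $L(\psi\otimes1)$ in the basis $1,(u_l)$ gives \eqref{Lformula}.
\end{proof}

The next lemma is a local analogue of Kostant's quadratic equations for a highest weight orbit. It requires no regularity of the unknown.

\begin{lemma}\label{rigid}
Let $L$ be admissible. Consider the $\varphi\in H$ such that $\la\varphi,1\ra=1$ and $\varphi\otimes\varphi\perp L(H^\infty\otimes1)$. Such a $\varphi$ is determined by its projection $w$ on $W_0$. If $w$ is small, then $\varphi$ is a multiple of $\pi(g)1$ with $g$ near the identity, and $\varphi=1+w+O(\|w\|^2)$.
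\end{lemma}
\begin{proof}
The condition says that $\varphi\perp(\cN-Y_w)H^\infty$. Let $\zeta\ne0$ be the difference of two solutions with the same $w$. Let $a$ be the bottom of the support of its spectral measure for $\cN$, and let $\beta_0>0$ be a lower bound for $\cN$ on $W_0$. Take a real $h\in C_c^\infty(-\infty,a+\beta_0)$.

The operator $h(\cN)$ preserves $H^\infty$, because $e^{it\ad\cN}$ is bounded in $t$. Since $Y_w$ lowers $\cN$ by at least $\beta_0$, the vectors $Y_wh(\cN)\psi$ have spectrum below $a$ and are orthogonal to $\zeta$. Therefore $\cN h(\cN)\zeta=0$. So the spectral part of $\zeta$ below $a+\beta_0$, which is not zero, is constant. This contradicts $\zeta\perp1$.

For small $v\in W_0$, the suitably normalized vector $\pi(\exp(Z_v-Z_v^*))1$ is a solution. It is a smooth function of $v$ of the form $1+v+O(\|v\|^2)$. By the inverse function theorem its projections cover a neighbourhood of $0$ in $W_0$.
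\end{proof}

\subsection{Ladder algebras}

\begin{definition}
Let $W=\C1\oplus W_0$, with $W_0\perp1$, be a finite-dimensional space of functions having all moments and stable under conjugation. Let $\D$ be the algebra it generates. A \emph{ladder algebra} is a finite-dimensional graded Lie algebra $\fl=\fl_{-1}\oplus\fl_0\oplus\fl_1$ of operators on $\D$ such that
\begin{itemize}
\item $\fl$ contains $M_W=\{M_w:w\in W\}$, and $\fl_j^*=\fl_{-j}$;
\item $\fl_{-1}1=0$, $\fl_01=\C1$, and $Z\mapsto Z1$ is a bijection from $\fl_1$ to $W_0$.
\end{itemize}
\end{definition}

We shall use the following observation twice.
\begin{equation}\label{obs}
\parbox{0.86\textwidth}{If a Lie algebra is the sum of an abelian subalgebra $\fa$ and a subalgebra $\p$, then every subspace $\fq\supset\p$ with $[\p,\fq]\subset\fq$ is a subalgebra.}
\end{equation}
Indeed, $\fq=\p+(\fq\cap\fa)$.

\begin{proposition}\label{isladder}
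Let $L$ be a non-degenerate Casimir generator. Then $W$ is the space of all conservation laws. The Lie algebra $\fl$ generated on $\D$ by $\g_\C$ and $M_W$ is a ladder algebra, with $\fl_{\pm1}=\g_\pm$, and $\cN$ is central in $\fl_0$.
\end{proposition}
\begin{proof}
\emph{Conservation laws.} Let $f$ be a real non-constant conservation law. For small $t\neq0$, Lemma \ref{rigid} applies to $\varphi_t=e^{itf}/\int e^{itf}d\mu$. Its projection $w_t$ is non-zero and tends to $0$. Along a sequence $t\to0$, the functions $(\varphi_t-1)/\|w_t\|$ converge almost everywhere to a unit vector $w\in W_0$. On the other hand,
\[
(\varphi_t(x)-\varphi_t(y))/t\longrightarrow i(f(x)-f(y)).
\]
So $f(x)-f(y)$ is a constant multiple of $w(x)-w(y)$, and $f\in W$. By Lemma \ref{poly}, $\D$ is the algebra generated by $W$.

\emph{The algebra $\fl$.} For real $f\in W$, the operator $e^{itf}\otimes e^{itf}$ commutes with the semigroup. Differentiating matrix elements shows that $\Delta M_f$ commutes with $L$ on $\D\otimes\D$. The same then holds for $\Delta X$, for all $X\in\fl$. In particular $X1$ is a conservation law, so $\fl1=W$.

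The proof of Lemma \ref{grading} now applies to $\fl$. It gives $\fl=\g_-\oplus\fl_0\oplus\g_+$, where $\fl_0$ is the centralizer of $\cN$ and consists of the $X$ with $X1$ and $X^*1$ constant. Since $\D=U(\g_+)1$, an element $X\in\fl_0$ is determined by $X1$ and its adjoint action on $\g_+$. So $\fl$ is finite-dimensional.

\emph{There are only three degrees.} Let $u,w\in W_0$ be eigenvectors of $\cN$ with eigenvalues $\alpha,\beta$, and let $v\in W_0$. By \eqref{flip}, $\la L(v\otimes1),u\otimes w\ra$ is antisymmetric in $u,w$. By \eqref{Lformula} this means
\begin{equation}\label{anti}
\beta\la v,Z_wZ_u1\ra+\alpha\la v,Z_uZ_w1\ra=0 .
\end{equation}
Let $W'$ be the orthogonal complement of $[\g_+,\g_+]1$ in $W_0$. For $v\in W'$ the two inner products in \eqref{anti} are equal, so both vanish. As $\g_-v\subset W$, this gives $\g_-W'\subset\C1$. Also $\fl_0$ preserves $W'$.

Hence $\fq=\{X\in\fl:X1\in W'+\C1\}$ is stable under the subalgebra $\fl_0+\g_-$. Since $\fl=M_W+(\fl_0+\g_-)$, observation \eqref{obs} shows that $\fq$ is a subalgebra. It contains a complement of $[\g_+,\g_+]$ in the nilpotent algebra $\g_+$, and therefore all of $\g_+$. So $W'=W_0$. Thus $\g_\pm$ are abelian, and $\g_-\g_+1\subset\C1$ gives $[\g_-,\g_+]\subset\fl_0$.
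\end{proof}

\section{Ladder algebras and corresponding measures}\label{laws}

We recall some facts from \cite{FK}. Let $V$ be a simple Euclidean Jordan algebra with unit $e$, rank $\rho$, Peirce constant $\delta$ and inner product $(x,y)=\tr(xy)$. Let $\mathcal C$ be its closed cone of squares, and put
\[
P(x,y)z=x(yz)+y(xz)-(xy)z .
\]
For Hermitian matrices, $\mathcal C$ is the positive semidefinite cone and $P(x,y)z=\frac12(xzy+yzx)$. The operator $P(x,y)$ is symmetric, it is non-negative for $x,y\in\mathcal C$, and $P(x,y)y^{-1}=x$.

By Gindikin's theorem, for $\nu>0$ the function $\det(e-\theta)^{-\nu}$ is the Laplace transform of a probability measure if and only if
\begin{equation}\label{wallach}
\nu\in\{\tfrac\delta2,\dots,(\rho-1)\tfrac\delta2\}\cup\big((\rho-1)\tfrac\delta2,\infty\big).
\end{equation}
This \emph{Wishart law} is carried by $\mathcal C$. For $V=\R$ it is the gamma law.

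The algebra of the tube domain over $\mathcal C$ is $\mathfrak{sp}(2\rho,\R)$, $\su(\rho,\rho)$ or $\mathfrak{so}^*(4\rho)$ for real, complex or quaternionic matrices. It is $\mathfrak{so}(m,2)$ for the Lorentz cone in $\R^m$, $m\ge3$, and $\fe_{7(-25)}$ for the octonionic cone.

\begin{definition}\label{elem}
The \emph{elementary laws}, and the algebras attached to them, are the following.
\begin{itemize}
\item[(O)] Gaussian and Poisson laws on $\R$, with the oscillator algebra. Its complexification is spanned by $I,Z,Z^*,ZZ^*$, where $[Z^*,Z]=I$.
\item[(M)] Multinomial laws with $N$ trials and $d+1$ outcomes, with $\su(d+1)$.
\item[(B)] The laws on $\R^d$ with Laplace transform
\[
\Big(\frac{A-\sum_{i=1}^rp_ie^{t_i}}{1-\sum_{i=1}^rp_i}\Big)^{-\nu},\qquad \nu>0,\quad p_i>0,\quad \textstyle\sum p_i<1,
\]
with $\su(d,1)$. Here $A=1$ and $r=d$; or $A=\cos s-b\sin s$ with $b\in\R$ and $r=d-1$; or $A=1-s-|u|^2/2$ with $u\in\R^{d-1-r}$ and $0\le r<d$.
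\item[(W)] Wishart laws of rank $\rho\ge2$, with the algebra of the tube domain.
\end{itemize}
\end{definition}

In (B), expanding in the $e^{t_i}$ shows that $r$ coordinates form a negative multinomial vector $k$. Given $k$, the others have Laplace transform $A^{-\nu-|k|}$. This is a Meixner law in the second case. In the third it is the law of a gamma variable together with a Brownian motion evaluated at it. The three supports are
\begin{equation}\label{supports}
\N_0^d,\qquad\R\times\N_0^{d-1},\qquad[0,\infty)\times\R^{d-1-r}\times\N_0^r .
\end{equation}
All elementary laws have exponential moments, so polynomials are dense in their $L^2$ spaces.

\begin{proposition}\label{structure}
Let $\fl$ be a ladder algebra, and let $E$ be the space of real functions in $W_0$. Then $E$ is a direct sum of independent subspaces, each of which has an elementary law in suitable affine coordinates. Moreover, the skew part of $\fl$ is a direct sum of ideals $\fe\oplus\s^1\oplus\dots\oplus\s^m$. The $\s^j$ are the simple algebras attached to the laws of types {\rm(M), (B), (W)}. The ideal $\fe$ contains $iI$, satisfies $[\fe_{-1},\fe_1]\subset\C I$, and accounts for the laws of type {\rm(O)}.
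\end{proposition}

Here and below, subscripts denote graded parts of the complexification.

\begin{proof}
For $u\in E$ the graded decomposition of $M_u$ is
\begin{equation}\label{Mu}
M_u=Z_u+C_u+Z_u^*,\qquad Z_u1=u,\quad C_u\in\fl_0,\quad C_u1=0 .
\end{equation}

\emph{Step 1: splitting.} Modulo scalars, the skew part of $\fl$ is $\fk\oplus\fm$, where $\fk$ comes from $\fl_0$ and $\fm=\{Z_w-Z_w^*\}\cong W_0$. We have $[\fm,\fm]\subset\fk$. The algebra $\fk$ acts on $\fm$ by skew operators, and it acts faithfully because $\D=U(\fl_1)1$. Such an orthogonal involutive Lie algebra is the direct sum of a semisimple ideal and an ideal whose $\fm$-part is abelian \cite[\S8.2]{Wo}.

Lifting the simple ideals through the central extension gives $\fe\oplus\bigoplus\s^j$. The grading derivation preserves each perfect ideal and its centralizer, so all the summands are graded. Each $\s^j$ is the algebra of an irreducible Hermitian symmetric space, compact or not. In particular $\s_\C^j$ is simple, $\s^j_0$ has one-dimensional centre, and $\s_0^j$ acts irreducibly on $\s_1^j$.

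The component $X$ of $M_u$ in any summand commutes with $M_W$. Hence $X=M_{X1}$ on $\D$. So $E=E^0\oplus\bigoplus E^j$, according to the summands.

Take one element $A_j$ of the enveloping algebra of each summand. Then
\[
\Big\la\prod_j A_j1,1\Big\ra=\prod_j\la A_j1,1\ra .
\]
Indeed, $A_j1$ is a constant plus raising operators of the same summand applied to vectors. These operators commute with the other factors and have range orthogonal to $1$. So mixed moments factorize. Independence follows once we show that each factor has exponential moments.

\emph{Step 2: the flat part.} For $u,v,w\in E^0$ we have $[Z_u^*,Z_v]=\la v,u\ra I$ and $\la C_uv,w\ra=\int uvw\,d\mu$. The degree zero part of $[M_u,M_v]=0$ is $[C_u,C_v]=0$. Let $(u_l)$ be any common orthonormal eigenbasis of the real symmetric operators $C_u$ on $E^0$.

Since $C_uv=C_vu$, we have $C_{u_l}u_k=\delta_{kl}c_lu_l$. Thus $C_{u_l}=c_lZ_{u_l}Z_{u_l}^*$, because both sides kill $1$ and have the same commutators with $\fl_1$. So each $M_{u_l}$ has the form $Z+Z^*+cZZ^*$, in mutually commuting oscillator algebras. Its moments are Gaussian if $c=0$, and those of an affine image of a Poisson variable otherwise. The factorization of Step 1 applies again.

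\emph{Step 3: computing moments.} Fix $\s=\s^j$. The functional $A\mapsto\la A1,1\ra$ on $U(\s_\C)$ vanishes on $\s_1U(\s_\C)$ and on $U(\s_\C)\s_{-1}$. By the Poincar\'e--Birkhoff--Witt theorem it is determined by its restriction to $\s_0$, which is a character.

Suppose that $F$ is an analytic germ on the group, equal to $1$ at the identity, whose derivatives there define such a functional with a non-zero character. The corresponding first order equations hold for $F^\lambda$, with the character multiplied by $\lambda$. The characters of $\s_0$ form a line. Hence, for some $\lambda$,
\begin{equation}\label{moments}
\sum_k\frac{\la X^k1,1\ra}{k!}=F(\exp X)^\lambda\qquad\text{for small }X\in\s_\C .
\end{equation}

\emph{Step 4: projective spaces and balls.} Suppose that the grading is that of a projective space. Then $\s$ is the special unitary algebra of a Hermitian form $(\cdot\,|\,\cdot)$ on $\C^{d+1}$, of signature $(d+1,0)$ or $(1,d)$. The subalgebra $\s_0+\s_{-1}$ is the stabilizer of a line $\C v$ with $(v|v)=1$. We use \eqref{moments} with $F(g)=(gv|v)$, and extend the action to $\mathfrak{gl}(d+1)$ by letting the identity matrix act as the real number $\lambda$.

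Let $\cA$ be the real span of the identity and the matrices in $\s_\C$ that act as multiplication by a real function. Write $f_a$ for the function associated with $a\in\cA$. The space $\cA$ consists of commuting self-adjoint matrices, has dimension $d+1$, and satisfies $\cA_\C v=\C^{d+1}$. A matrix commuting with $\cA$ is determined by its value on $v$, so it lies in $\cA_\C$. Hence $\cA$ is a commutative algebra. With $\ell(a)=(av|v)$,
\begin{equation}\label{ell}
\int e^{f_a}d\mu=\ell(e^a)^\lambda\qquad\text{for small }a.
\end{equation}
The form $\ell(ab)$ has the signature of $(\cdot\,|\,\cdot)$. Since variances are positive, $\lambda>0$ in the definite case and $\lambda=-\nu<0$ in the other.

Write $\cA$ as a product of local algebras, which are mutually orthogonal. A factor other than $\R$ contains a square root of $-1$ or a non-zero element of square zero, so its form is indefinite. In the definite case, then, $\cA=\R^{d+1}$. Here $\lambda$ is an integer, by the representation theory of $\su(2)$, and \eqref{ell} is multinomial.

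In signature $(1,d)$ we get $\cA=\cA_0\times\R^r$, where $\cA_0$ is local and the form is negative on $\R^r$. There are three possibilities.
\begin{itemize}
\item $\cA_0=\R$. This gives (B) with $A=1$.
\item The residue field of $\cA_0$ is $\C$. Then $\cA_0$ contains a square root of $-1$, so its signature is split and $\cA_0=\C$. This gives $A=\cos s-b\sin s$.
\item The residue field is $\R$ and the maximal ideal $J$ is non-zero. Then $J^\perp$ is a line $\R\varepsilon\subset J$ with $\varepsilon J=0$, and we may take $\ell(\varepsilon)=-1$. The form on $J/\R\varepsilon$ is negative definite. Elements of $J$ act on this quotient by nilpotent symmetric operators, hence by zero. So $u^2=|u|^2\varepsilon$ for $u\in J\cap\ker\ell$, where $|u|^2=-\ell(u^2)$. Since $e^{u+s\varepsilon}=1+u+(s+|u|^2/2)\varepsilon$, this gives $A=1-s-|u|^2/2$ after rescaling.
\end{itemize}

\emph{Step 5: the other gradings.} In all remaining cases $\s_\C$ is the full prolongation of $(\s_1,\s_0)$ \cite[Theorem 5.3]{Ya}. We need two consequences. Call a linear map $T$ on $\s_1$ symmetric if $[TZ,Z']=[TZ',Z]$. Then every symmetric map into $\s_0$ has the form $Z\mapsto[Z,Y]$ with $Y\in\s_{-1}$, and every symmetric map into $\s_{-1}$ is zero.

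Work modulo scalars, and let $\fa=\{iM_u:u\in E^j\}\subset\s$. The degree one part of $[M_u,M_v]=0$ says that $Z_u\mapsto C_u$ is symmetric, so $C_u=[Z_u,Y]$. Therefore
\[
e^{\ad Y}M_u=Z_u+TZ_u,\qquad TZ_u\in\s_{-1}.
\]
These elements commute, so $T$ is symmetric and vanishes. Thus $\fa_\C$ is conjugate to $\s_1$, and $\fa$ is the abelian nilradical of a real parabolic subalgebra, namely its normalizer. In particular $\s$ is not compact.

The restricted root system of $\s$ is $C_\rho$ for tube domains and $BC_\rho$ otherwise \cite{Mo}. A proper parabolic subalgebra with abelian nilradical corresponds to a simple root having coefficient $1$ in the highest root. There is none in $BC_\rho$ and exactly one in $C_\rho$. So $\s$ is the algebra of a tube domain, and after conjugation $\fa$ is its algebra of translations.

Affine automorphisms act transitively on the tube and normalize the translations. We may therefore assume that $\s\cap\s_0$ is the stabilizer of $ie$. In \eqref{moments} take for $F$ the matrix coefficient of the normalized Bergman kernel at $ie$, or its conjugate. On the translation by $u$ this is a power of $\det(e\mp iu/2)$ \cite[Ch.~XIII]{FK}. In suitable coordinates $E^j$ thus has Laplace transform $\det(e-\theta)^{-\nu}$. We have $\nu>0$ because variances are positive, and Gindikin's theorem gives (W).
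\end{proof}

\begin{proposition}\label{exist}
Every elementary law $\mu$ carries an irreducible realization of the algebra attached to it. On polynomials it gives a ladder algebra, with $W$ the affine functions. It has an admissible Casimir operator $L_\mu$ for which $\cN=k$ on the space $H_k$ of orthogonal polynomials of degree $k$.
\end{proposition}
\begin{proof}
Take the Fock representation in case (O) and the $N$th symmetric power in case (M). In cases (B) and (W) take the scalar lowest weight representation with parameter $\nu$ of the simply connected group. It is unitary for $\nu>0$ in (B) and for $\nu$ as in \eqref{wallach} in (W) \cite{VR}.

Steps 2, 4 and 5 above provide an abelian subalgebra whose complexification is complementary to the stabilizer of the lowest weight line. The lowest weight vector is therefore cyclic for it, and those steps show that its spectral measure is $\mu$. The spectral theorem gives the realization. By \eqref{Mu}, the mutually orthogonal spaces $\fl_1^k1$ are the $H_k$.

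In case (O) put $L_\mu=-(Z\otimes I-I\otimes Z)(Z^*\otimes I-I\otimes Z^*)$. In the other cases the Casimir operator of the Killing form lies in $\s_0\otimes\s_0+\s_1\otimes\s_{-1}+\s_{-1}\otimes\s_1$. It multiplies $1\otimes1$ by a constant, which we subtract. Up to a sign and an additive constant, the resulting $\cN$ is the element of $\s_0$ dual to the non-zero character $X\mapsto\la X1,1\ra$. So it is a non-zero real multiple of the degree, and it remains to rescale.
\end{proof}

\section{Markov generators constructed from Casimir operators}\label{casimir}

\begin{definition}\label{five}
The five \emph{basic processes} have the following generators $\cL$ and one-site laws. They act on polynomials $F(x,y)$, and $\nabla=\nabla_x-\nabla_y$.
\begin{enumerate}
\item \emph{Independent walkers}, with a Poisson law:
\[
\cL F=x\,[F(x-1,y+1)-F]+y\,[F(x+1,y-1)-F].
\]
\item The \emph{Ginzburg--Landau process}, with the standard Gaussian law:
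\[
\cL=\nabla^2-(x-y)\nabla .
\]
\item \emph{Multi-species exclusion} on $\{x\in\N_0^{d+1}:|x|=N\}$, with a multinomial law:
\[
\cL F=\sum_{a,b}x_ay_b\,[F(x-e_a+e_b,\,y+e_a-e_b)-F].
\]
\item The \emph{inclusion process}, with a negative binomial law of shape $\nu$:
\[
\cL F=x(\nu+y)[F(x-1,y+1)-F]+y(\nu+x)[F(x+1,y-1)-F].
\]
\item The \emph{Brownian energy process on a symmetric cone} of rank $\rho\ge1$, with the Wishart law of parameter $\nu$ as in \eqref{wallach}:
\[
\cL=(P(x,y)\nabla,\nabla)+\nu\,(y-x,\nabla),
\]
where the coefficients stand to the left of the derivatives.
\end{enumerate}
\end{definition}

\begin{proposition}\label{basic}
Each basic generator is a positive multiple of $L_\mu$ and defines a Casimir generator. More generally, for a finite set $\Lambda$ and rates $c_{ij}\ge0$, the closure of $\cL_\Lambda=\sum c_{ij}\cL_{ij}$ generates a Markov semigroup on $\Omega^\Lambda$.
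\end{proposition}
\begin{proof}
\emph{Symmetry.} In cases 1--4, reversibility is classical. In case 5 take $F=e^{(\theta,x)+(\theta',y)}$ and $F'=e^{(\eta,x)+(\eta',y)}$ with small parameters. Put
\[
\tau=\theta-\theta',\quad\tau'=\eta-\eta',\quad z=(e-\theta-\eta)^{-1},\quad z'=(e-\theta'-\eta')^{-1}.
\]
Under the measure tilted by $FF'$, the variables $x,y$ are independent with means $\nu z,\nu z'$. Since $z-z'=P(z,z')(\tau+\tau')$,
\[
\frac{\int F'\cL F}{\int F'F}=\nu^2\big[(P(z,z')\tau,\tau)+(z'-z,\tau)\big]=-\nu^2(P(z,z')\tau,\tau').
\]
This is symmetric in $F,F'$. Differentiating in the parameters gives symmetry on polynomials.

\emph{Identification.} In all five cases $\cL$ commutes with multiplication by polynomials in $x+y$ and does not raise the degree. Being symmetric, it preserves each space $\bigoplus_{i+j=k}H_i\otimes H_j$. For $\psi\in H_k$, the function $\cL(\psi\otimes1)$ is affine in $y$. Its integral in $y$ is $-\gamma k\psi$ plus terms of lower degree, where $\gamma=1,1,N,\nu,\nu$ respectively. Hence, for a real orthonormal basis $(u_l)$ of $H_1$,
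\[
\cL(\psi\otimes1)=-\gamma k\,\psi\otimes1+\sum_lT_l\psi\otimes u_l,\qquad T_l\psi\in H_{k-1}.
\]
For $\chi\in H_{k-1}$ write $\chi\otimes u_l=\Delta M_{u_l}(\chi\otimes1)-u_l\chi\otimes1$. By \eqref{Mu},
\[
\la T_l\psi,\chi\ra=\la\Delta M_{u_l}(\psi\otimes1),\cL(\chi\otimes1)\ra+\gamma k\la\psi,u_l\chi\ra
=\big(-\gamma(k-1)+\gamma k\big)\la Z_{u_l}^*\psi,\chi\ra .
\]
So $\cL=\gamma L_\mu$ on functions of $x$, by \eqref{Lformula}. Both operators commute with multiplication by $x+y$, so they agree on all polynomials.

\emph{Markov property.} The operator $\cL_\Lambda$ is essentially self-adjoint, because it preserves the finite-dimensional spaces of polynomials of bounded degree. In cases 1, 3 and 4 it is a direct sum of generators of finite reversible chains. In case 2 it is an Ornstein--Uhlenbeck operator.

In case 5 let $\mathcal E$ be its closed form, and put $\Gamma(F)=\cL_\Lambda(F^2)-2F\cL_\Lambda F$. For real polynomials, $\Gamma$ obeys the chain rule and is non-negative on $\mathcal C^\Lambda$. Let $\chi_R$ be the indicator of the compact set $\{\sum_i\tr x_i\le R\}\subset\mathcal C^\Lambda$. It commutes with the semigroup by $G$-invariance, so
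\[
\mathcal E(\chi_RF)=\tfrac12\int\chi_R\,\Gamma(F).
\]
Let $h$ be smooth with $|h'|\le1$. Approximate $h$ by polynomials in $C^1$ on compact intervals. Lower semicontinuity gives $\mathcal E(\chi_Rh(F))\le\mathcal E(F)$, and letting $R\to\infty$ gives $\mathcal E(h(F))\le\mathcal E(F)$. So $\mathcal E$ is a Dirichlet form.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Let $L$ be a non-degenerate Casimir generator, for any Lie group and any realization. Its conservation laws have a finite real basis $1,f_1,\dots,f_k$ with the following property. With $f=(f_1,\dots,f_k)$, the process $(f(x_t),f(y_t))$ is Markov and is an independent product of basic processes, each run at a constant positive speed.

If $\pi$ is irreducible, then $f$ is an isomorphism modulo null sets, and $(x_t,y_t)$ is itself such a product. Conversely, every such product has a Casimir generator in an irreducible realization.
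\end{theorem}
\begin{proof}
Apply Propositions \ref{isladder} and \ref{structure}. The operator $\cN$ is central in $\fl_0$, and it is real on $W_0$ because $L$ is Markov. It commutes with the grading element of each $\s^j$, so it preserves $E^j$ and $E^0$. On $E^j$ it is a positive scalar, by Schur's lemma. On $E^0$ it commutes with the $C_u$, so the basis in Step 2 can be chosen to diagonalize it.

Thus the law of $f$ is a product of elementary laws $\mu_j$, and $\cN$ equals some $\gamma_j>0$ on the centred coordinates of the $j$th. As $\cN$ is determined by its commutators with $\fl_1$, it is the corresponding combination of the degree operators. By \eqref{Lformula},
\[
L=\sum_j\gamma_jL_{\mu_j}
\]
on $\D\otimes1$. Both sides commute with $\Delta M_W$, so they agree on $\D\otimes\D$.

It remains to see which laws of type (B) can occur. For $F=f_a\otimes1$, in the notation of Step 4, the inequality $S_t(F^2)\ge(S_tF)^2$ gives
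\[
\Gamma_a:=\big[[L_{\mu_j},M_F],M_F\big]1\ge0 .
\]
Up to an additive constant, $L_{\mu_j}$ is a multiple of the image of the flip $\sum E_{ik}\otimes E_{ki}$ of $\C^{d+1}\otimes\C^{d+1}$. The double commutator of the flip with $a\otimes I$ is the flip times $(a\otimes I-I\otimes a)^2$. A matrix $X$ sends the function $1$ to $f_b$, where $b\in\cA_\C$ is defined by $bv=Xv$. Hence
\[
\Gamma_a=c\,\big[\lambda f_{a^2}(x)+\lambda f_{a^2}(y)-2f_a(x)f_a(y)\big].
\]
By \eqref{ell} its integral is $2c\lambda\operatorname{Var}f_a$. By the normalization of $L_{\mu_j}$ the integral is also $2\operatorname{Var}f_a$. Since $\lambda=-\nu$,
\begin{equation}\label{gamma}
\Gamma_a=f_{a^2}(x)+f_{a^2}(y)+\frac2\nu f_a(x)f_a(y).
\end{equation}

Here $f_a$ is an arbitrary real affine function, and $f_{a^2}$ is affine. Each support in \eqref{supports}, other than $\N_0$ and $[0,\infty)$, is unbounded along two distinct rays. Choose $f_a$ increasing along one and decreasing along the other. Then \eqref{gamma} tends to $-\infty$ when $x$ and $y$ move out along these rays at the same speed, a contradiction.

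So only the negative binomial and gamma laws survive in (B), and every $L_{\mu_j}$ is a multiple of a basic generator. The space $\D\otimes\D$ is a union of finite-dimensional $L$-invariant subspaces, and it is dense among the square-integrable functions of $(f(x),f(y))$. So $S_t$ acts on these functions as the product semigroup.

If $\pi$ is irreducible, $\D$ is dense by Lemmas \ref{dense} and \ref{grading}. Then $f$ generates the $\sigma$-algebra of the standard space $\Omega$, and is an isomorphism. The converse follows from Propositions \ref{exist} and \ref{basic}.
\end{proof}

\begin{corollary}\label{simple}
Consider a non-trivial irreducible realization of a real simple Lie algebra $\s$. If a non-zero multiple of its Casimir operator, plus a constant, is a Markov generator, then we are in one of the following cases, and all of them occur.
\begin{center}
\begin{tabular}{lll}
algebra & representation & process\\\hline
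$\su(d+1)$ & symmetric power & multi-species exclusion\\
$\su(1,1)$ & lowest weight & inclusion, or energy on $[0,\infty)$\\
tube type, $\rho\ge2$ & scalar lowest weight & energy on the cone
\end{tabular}
\end{center}
Representations are listed up to automorphisms of $\s$.
\end{corollary}
\begin{proof}
Lemma \ref{nondeg} allows us to apply the theorem. The algebra generated by $I$ and $\fl_{\pm1}=\g_\pm$ is an ideal of $\fl$ contained in $\C I\oplus\s_\C$, so it equals $\C I\oplus\s_\C$. Hence there is a single factor, and its algebra is $\s$.
\end{proof}

\section{Symmetries of general Markov dynamics}\label{general}

\subsection{Semisimple symmetry algebras}

Let $(S_t)$ be any $G$-invariant Markov semigroup on $\Omega^n$. We say that $\g$ is its \emph{full symmetry algebra} if every strongly continuous unitary group $(U_s)$ on $H$, with $U_s^{\otimes n}$ commuting with $S_t$, is a one-parameter subgroup of $G$. In that case:
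\begin{equation}\label{noether}
\text{for each real conservation law $f$, the group $(e^{isf})$ is generated by an element of $\g$.}
\end{equation}
Only this consequence is used in the classification.

For a product of elementary laws, let $\Pi$ be the conditional expectation given $x+y$ under $\mu\otimes\mu$. We call $\Pi-I$ the \emph{heat bath} generator. For the exponential law it defines the Kipnis--Marchioro--Presutti model.

\begin{theorem}\label{semisimple}
Let $(S_t)$ be a $G$-invariant Markov semigroup satisfying \eqref{noether}, and let $\g=i\R I\oplus\s$ with $\s$ semisimple. Then $\s=\s'\oplus\s^1\oplus\dots\oplus\s^m$, where $\s'$ annihilates all polynomials in the conservation laws and each $\s^j$ is one of
\[
\su(d+1),\quad\su(d,1),\quad\mathfrak{sp}(2\rho,\R),\quad\su(\rho,\rho),\quad\mathfrak{so}^*(4\rho),\quad\mathfrak{so}(k,2),\quad\fe_{7(-25)} .
\]
The joint distribution of the conservation laws is, in affine coordinates, a product of elementary laws attached to the $\s^j$. If $\pi$ is irreducible, then $\s'=0$ and $(\Omega,\mu)$ is isomorphic to this product.

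Conversely, for every product of laws of types {\rm(M), (B), (W)}, the full symmetry algebra of the heat bath is $i\R I\oplus\bigoplus\s^j$, acting irreducibly.
\end{theorem}
\begin{proof}
By \eqref{noether} and Lemma \ref{poly}, $W$ is the space of conservation laws, $M_W\subset\g_\C$, and $\D$ is the algebra generated by $W$. Split off the ideal $\s'$ that annihilates $\D$, and let $\s$ now denote the rest. By Proposition \ref{structure} and Lemma \ref{dense}, it suffices to show that $\C I\oplus\s_\C$ is a ladder algebra. There is then no flat part, since $\s$ has no abelian ideal.

Work modulo scalars. Then $\s_\C=\fa\oplus\p$, where $\fa$, the image of $M_W$, is abelian. Orthogonal complements refer to the Killing form $B$.

\emph{Step 1: $\p^\perp\subset\p$.} On the local homogeneous space of $(\s_\C,\p)$, use the exponential coordinates given by $\fa$. Then $\s_\C$ acts by holomorphic vector fields near $0\in\fa$, and $\fa$ acts by translations. The tensor dual to $B$ gives an invariant symmetric tensor field $\sigma$. Being translation invariant, $\sigma$ is constant. Let $\fb\subset\fa$ be the smallest subspace with $\sigma\in\fb\otimes\fb$. It carries the non-degenerate form $\sigma^{-1}$.

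Let $\eta$ be one of the vector fields. Since $\eta$ preserves $\sigma$, its Jacobian preserves $\fb$ and is skew on it. For $b,b',b''\in\fb$, the expression $\sigma^{-1}(\partial_b\partial_{b'}\eta,b'')$ is symmetric in $b,b'$ and antisymmetric in $b',b''$. So it vanishes. Thus
\[
\partial_b\eta\in\fb,\qquad\partial_b\partial_{b'}\eta=0 .
\]
By these two identities, those of our fields that take values in $\fb$ and are constant along $\fb$ form an abelian ideal. It contains $\fb$, so $\fb=0$ by semisimplicity. Hence $\sigma=0$, which says that $B$ vanishes on $\p^\perp$.

\emph{Step 2: $\p+\p^*=\s_\C$.} Let $\fk=\s\cap\p$. Its elements preserve the finite-dimensional space spanned by the vectors $X_1\cdots X_j1$ with $j\le k$. Let $(\psi_i)$ be an orthonormal basis of this space. For large $k$, $\sum_i\|X\psi_i\|^2$ is a positive definite $\ad\fk$-invariant form on $\s$. So $\ad\fk$ consists of skew operators, and $B$ is negative definite on $\fk$. The space $(\p+\p^*)^\perp$ is stable under $*$. By Step 1 it is isotropic and contained in $\p\cap\p^*=\fk_\C$. Hence it is zero.

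\emph{Step 3: $\p$ is parabolic.} Define $T\in\s$ by $B(T,X)=i\la X1,1\ra$. Then
\[
B([T,X],X')=-2\operatorname{Im}\la X1,X'1\ra,\qquad X,X'\in\s .
\]
By Step 2, $\s+\p=\s_\C$, so the projections of the vectors $X1$, $X\in\s$, fill the complex space $W_0$. Thus $\fk$ is the centralizer of $T$. In particular $T\in\fk$ is semisimple, and $\fk$ contains a Cartan subalgebra. Its roots are imaginary, so $*$ exchanges opposite root spaces. By Step 2, $\p$ contains one of each pair of opposite root spaces, and is therefore parabolic.

\emph{Step 4: the grading.} Write $\s_\C=\bigoplus_j\s_j$ for the standard grading with $\p=\bigoplus_{j\le0}\s_j$. Then $\s_j^*=\s_{-j}$, and $\s_1$ generates the positive part. By \eqref{obs}, $\p+\s_1$ is a subalgebra, so $\s_j=0$ for $|j|>1$. Finally $\s_{-1}\subset[\p,\p]$ annihilates $1$. We have a ladder algebra.

\emph{The converse.} Take the tensor product of the realizations of Proposition \ref{exist}. The range of $\Pi$ is the closure of the polynomials in $x+y$, that is, of $U(\Delta\g_\C)(1\otimes1)$. It is $G$-invariant by Lemma \ref{dense}, so the heat bath is $G$-invariant.

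Let $\mathcal Z$ be the set of lines $\C\varphi$ with $\varphi\otimes\varphi$ in the range of $\Pi$. The admissible operator $\sum L_{\mu_j}$ annihilates polynomials in $x+y$. By Lemma \ref{rigid}, $\mathcal Z$ coincides near $\C1$ with a piece of the $G$-orbit of $\C1$. With the Fubini--Study metric, this is a piece of a symmetric space without flat factor, whose local Killing fields form $\bigoplus\s^j$.

A group $(U_s)$ of symmetries acts on $\mathcal Z$ by isometries. Near $\C1$, and for small $s$, it thus agrees with some $\exp(sX)$. All these lines are then eigenlines of $\pi(\exp(-sX))U_s$. They are pairwise non-orthogonal and span a dense subspace, so this operator is a scalar.
\end{proof}

\subsection{Finite state spaces}

Here we assume nothing about invariant measures, unitarity or semisimplicity.

\begin{theorem}\label{finite}
Let $\Omega$ be finite and let $L$ generate a Markov chain on $\Omega^n$. Let $\fl$ be the Lie algebra of all matrices $X$ on $\C^\Omega$ with $[\Delta X,L]=0$, and suppose that it acts irreducibly. Then $\Omega$ can be identified with a product of sets $\{x\in\N_0^{d_j+1}:|x|=N_j\}$ in such a way that $\fl$ is spanned by $I$ and the operators
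\[
E_{ab}\psi(x)=x_a\,\psi(x-e_a+e_b)
\]
acting on the separate factors. In particular $\fl\cong\C\oplus\bigoplus_j\mathfrak{sl}(d_j+1)$.
\end{theorem}
\begin{proof}
By irreducibility $\fl=\C I\oplus\s$ with $\s$ complex semisimple. Let $G$ be its connected group, $v$ a highest weight vector, and $v'$ the functional dual to $v$ in a weight basis. The closure of the orbit of $\C1$ in projective space contains the unique closed orbit, which is that of $\C v$. Since $L$ annihilates all $(g1)^{\otimes n}$, it annihilates $v^{\otimes n}$.

This vector spans its weight space, so $v'^{\otimes n}L=0$. Hence $(v'g)^{\otimes n}L=0$ for all $g\in G$. By irreducibility, $v'g$ has no zero coordinate for generic $g$. The chain thus has an invariant complex measure with full support, and so it has no transient states.

Harmonic functions are therefore constant on communicating classes, and multiplication by them commutes with $L$. For $X\in\fl$ the function $(\Delta X)1$ is harmonic, so $M_{X1}\in\fl$. Let $\fa$ be the algebra of diagonal matrices in $\s$. We have shown that
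\[
\dim G(\C v)\le\dim G(\C1)=\dim\fa\le\operatorname{rank}\s .
\]

The first number counts the positive roots not orthogonal to the highest weight. In each simple factor, choose a node of the Dynkin diagram where this weight is non-zero. The paths starting at that node give as many such roots as the rank. There are no others only if the diagram has type $A$, the node is an end, and the weight vanishes at the other nodes.

So $\C^\Omega=\bigotimes_j\operatorname{Sym}^{N_j}\C^{d_j+1}$, and all the inequalities are equalities. Hence $\fa$ is a Cartan subalgebra and $\C1$ lies in the closed orbit. The weights have multiplicity one, so the indicators of the states are multiples of the monomials $z^x$. The vector $1$ is a product of powers of linear forms in which every monomial occurs. After rescaling the variables, each form is $\sum_az_a$. The indicators are then the monomials with their multinomial coefficients, and $z_a\partial/\partial z_b$ acts as $E_{ab}$.
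\end{proof}

\begin{remark}
A ground state transformation, as used in \cite{KLLPZ}, gives nothing more in the undeformed case. Let $\Omega$ be a weight basis of an irreducible representation of a semisimple algebra. Let $K$ commute with its action on $n$ sites, and suppose that $L=\psi^{-1}K\psi$ is a Markov generator for a nowhere vanishing function $\psi$ on $\Omega^n$.

The state $v^{\otimes n}$ is alone in its weight, so $Kv^{\otimes n}=0$. As above, $L$ has no transient states. For generic $g$, the function $(gv)^{\otimes n}/\psi$ is harmonic and nowhere zero, so it commutes with $L$. We may therefore replace $\psi$ by the product $(gv)^{\otimes n}$, and Theorem \ref{finite} applies.
\end{remark}

\section{Corresponding dualities}\label{dualities}

\subsection{Duality functions}

As in \cite{GKRV,Gr}, duality functions arise as kernels of intertwiners. Let $\mu,\mu'$ be elementary laws with the same algebra and, outside case (O), the same $N$ or $\nu$. The choice $\mu=\mu'$ is allowed. By construction their realizations are related by a unitary equivalence $U:L^2(\mu')\to L^2(\mu)$ with $U1=1$.

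Let $(p_\alpha)$ be a real orthonormal basis of $L^2(\mu')$ with $p_\alpha\in H_{|\alpha|}$. For $0<\kappa<1$ put
\[
d(x,x')=\sum_\alpha\kappa^{|\alpha|}\,(Up_\alpha)(x)\,p_\alpha(x').
\]
The series converges in $L^2(\mu\otimes\mu')$, since $\dim H_k$ grows polynomially.

\begin{theorem}\label{dual}
For every finite set $\Lambda$ and all rates $c_{ij}\ge0$, the heat bath processes of $\mu$ and $\mu'$ on $\Lambda$ are dual:
\[
\mathbb E_xD(x_t,x')=\mathbb E'_{x'}D(x,x'_t)\quad\text{for almost all }(x,x'),\qquad D(x,x')=\prod_{i\in\Lambda}d(x_i,x_i').
\]
If both laws appear in Definition \ref{five}, the same holds for their basic processes.
\end{theorem}
\begin{proof}
On a pair of sites, $\Pi$ is the projection on the cyclic subspace of $1\otimes1$, and $L_\mu$ is built from the algebra. Both commute with $\Delta\cN$ and are preserved by $U\otimes U$. So the Hilbert--Schmidt operator $(U\kappa^{\cN})^{\otimes\Lambda}$ intertwines the two semigroups. Its kernel is $D$, and the semigroups are real and self-adjoint. This gives the identity.
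\end{proof}

\subsection{Examples}

\begin{enumerate}
\item \textbf{Wright--Fisher and Moran.} On the complete graph, with $\nu=m/2$, the energy process on $[0,\infty)$ and the inclusion process are the Wright--Fisher diffusion and the Moran model with symmetric mutation \cite{CGGR}. By Corollary \ref{simple}, no other simple algebra links two different basic processes. The only other pair sharing an algebra consists of independent walkers and the Ginzburg--Landau process.

\item \textbf{A reducible realization.} The Brownian momentum process $(x\partial_y-y\partial_x)^2$ is a Casimir generator for $\su(1,1)$ acting on Gaussian $L^2$ \cite{GKR}. Even and odd functions form invariant subspaces. The conservation law $x^2$ does not separate points, and Theorem \ref{main} returns the energy process with $\nu=1/2$. So irreducibility is needed for the last conclusion about $f$.

\item \textbf{Wright--Fisher diffusions on cones.} For Hermitian matrices, the fifth generator is
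\[
\cL=\tr(x\nabla y\nabla)+\nu\tr\big((y-x)\nabla\big).
\]
On the complete graph, with $\sum_ix_i=e$, it is a Wright--Fisher generator with matrix-valued frequencies. Proposition \ref{basic} and Theorem \ref{dual} construct the process and a factorized self-duality on every graph and every symmetric cone. This includes the singular values of $\nu$, and the process with $27$ conserved quantities and symmetry $\fe_{7(-25)}$.

\item \textbf{No multi-species inclusion process comes from $\su(d,1)$.} Take the negative multinomial law on $\N_0^2$ and $f_a(x)=x_1-x_2$, so that $f_{a^2}(x)=x_1+x_2$. At $x=(k,0)$ and $y=(0,k)$, formula \eqref{gamma} gives $2k-2k^2/\nu$, which is negative for $k>\nu$. This explains why the known model with this symmetry \cite{CFG} has a generator that is not a Casimir operator. The algebra $\su(d,1)$ does give $d+2$ families of heat bath processes, on the state spaces \eqref{supports}. By Theorem \ref{dual}, any two with the same $\nu$ are dual.
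\end{enumerate}

\begin{thebibliography}{99}\small
\bibitem{Ar} I. V. Arzhantsev, Flag varieties as equivariant compactifications of $\mathbb G_a^n$, \emph{Proc. Amer. Math. Soc.} 139 (2011).
\bibitem{CGGR} G. Carinci, C. Giardin\`a, C. Giberti, F. Redig, Dualities in population genetics: a fresh look with new dualities, \emph{Stochastic Process. Appl.} 125 (2015).
\bibitem{Ca1} M. Casalis, Les familles exponentielles \`a variance quadratique homog\`ene sont des lois de Wishart sur un c\^one sym\'etrique, \emph{C. R. Acad. Sci. Paris} 312 (1991).
\bibitem{Ca2} M. Casalis, The $2d+4$ simple quadratic natural exponential families on $\R^d$, \emph{Ann. Statist.} 24 (1996).
\bibitem{CFG} F. Casini, R. Frassek, C. Giardin\`a, The boundary-driven multispecies harmonic process, arXiv:2607.26262.
\bibitem{Do} Y. Doumerc, \emph{Matrices al\'eatoires, processus stochastiques et groupes de r\'eflexions}, Ph.D. thesis, Toulouse, 2005.
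\bibitem{FK} J. Faraut, A. Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.
\bibitem{FH} B. Fu, J.-M. Hwang, Uniqueness of equivariant compactifications of $\C^n$ by a Fano manifold of Picard number 1, \emph{Math. Res. Lett.} 21 (2014).
\bibitem{GKR} C. Giardin\`a, J. Kurchan, F. Redig, Duality and exact correlations for a model of heat conduction, \emph{J. Math. Phys.} 48 (2007).
\bibitem{GKRV} C. Giardin\`a, J. Kurchan, F. Redig, K. Vafayi, Duality and hidden symmetries in interacting particle systems, \emph{J. Stat. Phys.} 135 (2009).
\bibitem{Gr} W. Groenevelt, Orthogonal stochastic duality functions from Lie algebra representations, \emph{J. Stat. Phys.} 174 (2019).
\bibitem{HT} B. Hassett, Yu. Tschinkel, Geometry of equivariant compactifications of $\mathbb G_a^n$, \emph{Int. Math. Res. Not.} (1999).
\bibitem{KLLPZ} J. Kuan, M. Landry, A. Lin, A. Park, Z. Zhou, Interacting particle systems with type $D$ symmetry and duality, arXiv:2011.13473.
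\bibitem{Li} S. Li, Matrix Dirichlet processes, arXiv:1612.04472.
\bibitem{Mo} C. C. Moore, Compactifications of symmetric spaces II: the Cartan domains, \emph{Amer. J. Math.} 86 (1964).
\bibitem{Ne} K.-H. Neeb, \emph{Holomorphy and Convexity in Lie Theory}, de Gruyter, 2000.
\bibitem{QV} R. Quiroga-Barranco, N. Vasilevski, Commutative $C^*$-algebras of Toeplitz operators on the unit ball, I, \emph{Integral Equations Operator Theory} 59 (2007).
\bibitem{RS} F. Redig, F. Sau, Factorized duality, stationary product measures and generating functions, \emph{J. Stat. Phys.} 172 (2018).
\bibitem{SS} G. Sch\"utz, S. Sandow, Non-Abelian symmetries of stochastic processes, \emph{Phys. Rev. E} 49 (1994).
\bibitem{St} A. I. Stan, Two dimensional Meixner random vectors of class $\mathcal M_L$, arXiv:1009.0775.
\bibitem{SSV} A. Sturm, J. M. Swart, F. V\"ollering, The algebraic approach to duality: an introduction, arXiv:1802.07150.
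\bibitem{VR} M. Vergne, H. Rossi, Analytic continuation of the holomorphic discrete series of a semi-simple Lie group, \emph{Acta Math.} 136 (1976).
\bibitem{Wo} J. A. Wolf, \emph{Spaces of Constant Curvature}, 6th ed., AMS Chelsea, 2011.
\bibitem{Ya} K. Yamaguchi, Differential systems associated with simple graded Lie algebras, \emph{Adv. Stud. Pure Math.} 22 (1993).
\bibitem{Zh} Z. Zhou, Orthogonal polynomial stochastic duality functions for multi-species SEP$(2j)$ and multi-species IRW, \emph{SIGMA} 17 (2021).
\end{thebibliography}

\end{document}
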